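\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title[Long time Strichartz estimates on non-rectangular tori]{A short proof of long time Strichartz estimates on non-rectangular two-dimensional tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Deng, Germain, Guth and Rydin Myerson on sharp long time $L^p$ Strichartz estimates, $p\geq 8$, for generic flat two-dimensional tori. It rests on the divisor bound and on the theorems of Dirichlet and Minkowski, and it applies to every torus satisfying one explicit Diophantine condition. Their estimate for smaller $p$ is recovered under the same condition.
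\end{abstract}

\maketitle

\section{Introduction}

\subsection{The question}

How often can a Schr\"odinger wave on a flat torus concentrate? After a linear change of variables, the Laplacian of a two-dimensional flat torus becomes $\widetilde\Delta=\frac1{2\pi}\sum\alpha_{ij}\partial_i\partial_j$ on $\T^2=\R^2/\Z^2$, where $\alpha=(\alpha_{ij})$ is symmetric and positive definite. With $Q$ the quadratic form of $\alpha$ and $e(z)=e^{2\pi iz}$,
$$
e^{it\widetilde\Delta}f(x)=\sum_{k\in\Z^2}\widehat f_k\,e\big(k\cdot x-tQ(k)\big).
$$
The problem is to find, up to a factor $N^\epsilon$, the best constant in
$$
\|e^{it\widetilde\Delta}f\|_{L^p([0,T]\times\T^2)}\leq C(p,T,N)\,\|f\|_{L^2(\T^2)},\qquad \operatorname{Supp}\widehat f\subset B(0,N).
$$
Throughout, $T\geq1$ and $N\geq2$.

\subsection{Background}

The case $T=1$ was raised by Bourgain~\cite{B} and settled by Bourgain and Demeter~\cite{BD}. At the critical exponent, their theorem gives, for every positive definite $\alpha$,
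\begin{equation}\label{L4}
C(4,1,N)\lesssim_\epsilon N^\epsilon .
\end{equation}
For large $T$ the answer depends on the arithmetic of $\alpha$. Generic rectangular tori were studied by Deng, Germain and Guth~\cite{DGG}. For generic non-rectangular tori, that is for almost every $\alpha$, Deng, Germain, Guth and Rydin Myerson~\cite{DGGM} conjectured that
$$
C(p,T,N)\lesssim_\epsilon N^\epsilon\Big[N^{1-\frac4p}+T^{\frac1p}\big(1+N^{\frac12-\frac3p}+N^{1-\frac8p}\big)\Big].
$$
Their main theorem is the case $p\geq8$ of this conjecture. They also obtain a weaker bound for $p$ down to $4$.

Explicit Diophantine hypotheses appear in two recent papers on related problems. Inami~\cite{I} treats the degenerate forms $(k_1+\omega k_2)^2$ with $\omega$ algebraic, and reaches the bound above for $p\geq14$ when $\omega$ has degree at least three. Yang~\cite{Y} treats prescribed forms in dimension four.

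\subsection{Strichartz estimates on Diophantine tori}

Let $\cM$ be the set of symmetric $2\times2$ integer matrices, and write $\alpha\cdot M=\operatorname{tr}(\alpha M)$. We call $\alpha$ \emph{Diophantine} if, for every $\epsilon>0$,
\begin{equation}\label{D}
|\alpha\cdot M|\gtrsim_{\alpha,\epsilon}|M|^{-2-\epsilon}\qquad\mbox{for all }M\in\cM\setminus\{0\}.
\end{equation}
Generic matrices are Diophantine, see Section~\ref{sec:dioph}. We prove both theorems of~\cite{DGGM} under this condition alone, and keep their numbering. In both statements, $\epsilon>0$ and $\operatorname{Supp}\widehat f\subset B(0,N)$.

\begin{thm}\label{thmweyl}
If $\alpha$ is Diophantine and $4<p\leq16$, then
$$
\|e^{it\widetilde\Delta}f\|_{L^p([0,T]\times\T^2)}\lesssim_{\alpha,p,\epsilon}N^\epsilon\|f\|_{L^2}\Big[N^{1-\frac4p}+T^{\frac1p}N^{\frac23(1-\frac4p)}\Big].
$$
\end{thm}

The main result is the following. It is proved in Section~\ref{sec:count}, which is independent of Sections~\ref{sec:weyl} and~\ref{sec:TT} and of \eqref{L4}.

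\begin{thm}\label{thmmain}
If $\alpha$ is Diophantine, then
$$
\|e^{it\widetilde\Delta}f\|_{L^p([0,T]\times\T^2)}\lesssim_{\alpha,p,\epsilon}N^\epsilon\|f\|_{L^2}
\begin{cases}
N^{1-\frac4p}+T^{\frac1p}N^{\frac12-\frac3p}&\mbox{if }8\leq p\leq10,\\
N^{1-\frac4p}+T^{\frac1p}N^{1-\frac8p}&\mbox{if }p>10.
\end{cases}
$$
\end{thm}

\begin{rem}
Two points about the ranges of $p$ deserve mention; we refer to the arXiv version of~\cite{DGGM}. First, Theorem~\ref{thmweyl} is stated there for all $p>4$, but it fails for $p>16$ (Remark~\ref{rem16}). Second, the counting argument there is carried out at $p=8$, $10$ and $14$. Interpolation does not give Theorem~\ref{thmmain} when $8<p<10$ and $N^3<T<N^4$: for $T=N^{7/2}$ it bounds $C(9,T,N)^9$ by $N^{21/4+\epsilon}$ rather than $N^{5+\epsilon}$. The proof below treats all $p\in[8,10]$ at once.
\end{rem}

\subsubsection{The Weyl bound argument}
As in~\cite{DGGM}, we bound the Schr\"odinger kernel by the first two successive minima of a lattice in $\R^4$, following Davenport~\cite{Dav}, and then use Bourgain's level set method~\cite{B}. In~\cite{DGGM} the minima are controlled by estimating the measure of the set of bad $\alpha$. We observe instead that the minors of two short vectors give a rational approximation to $\alpha$, to which \eqref{D} applies directly. No moment bound for the kernel is needed. Related descriptions of large Weyl sums can be found in~\cite{MW,Y}.

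\subsubsection{The counting argument}
Let $u=e^{it\widetilde\Delta}f$. We start as in~\cite{DGGM}: expand $u^4$, and group the quadruples of frequencies by their sum and their covariance matrix $M\in\cM$. The same reduction is used in~\cite{BD2}. If $g$ is the greatest common divisor of the entries of $M$, a group can have about $\sqrt g$ elements, so the difficulty comes from large $g$.

In~\cite{DGGM} this is handled by Pall's formula~\cite{P} for representations by three squares, followed by a third moment computation over $\alpha$, which is the longest part of that proof. Singular $M$ need another Borel--Cantelli argument, and $p=10$ needs a separate count. These steps are replaced here by three observations.
\begin{itemize}
\item Singular $M$ come from collinear quadruples. The triangle inequality over lines reduces them to the one-dimensional $L^6$ estimate.
\item Few of the other quadruples have large $g$. Three non-collinear frequencies leave $O(N^\epsilon)$ values of $g$, and then $O(N^{2+\epsilon}/g)$ positions for the fourth frequency.
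\item Few values of $g$ occur when $\alpha\cdot M$ lies in a short interval. If $P\in\cM$ is close to a multiple of $\alpha$, then the integer $P\cdot M$ takes few values, and $g$ divides it.
\end{itemize}
We do not need Pall's formula either. A weak consequence of it suffices, and we prove this directly by the classical device of covering the solutions of a quadratic congruence by few lattices (see for instance~\cite{HB}).

\subsection{Notations}
\begin{itemize}
\item Constants implied by $\lesssim$ may depend on $\alpha$ and $p$. As in~\cite{DGGM}, $A\preceq B$ means $A\lesssim_\epsilon N^\epsilon B$ for every $\epsilon>0$.
\item $\|\cdot\|_p$ is the norm of $L^p([0,T]\times\T^2)$, and $\langle t\rangle=\sqrt{1+t^2}$.
\item Vectors and matrices carry the Euclidean norm. We write $k^{\otimes2}=kk^\top$, and $\adj M$ for the adjugate of $M$.
\item The \emph{content} $g(M)$ of $M\in\cM\setminus\{0\}$ is the greatest common divisor of its entries.
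\item $\tau(n)$ is the number of divisors of $n$. The divisor bound says that $\tau(n)\preceq1$ for $1\leq n\leq N^{O(1)}$.
\end{itemize}

\section{The Diophantine condition}\label{sec:dioph}

Condition \eqref{D} is invariant under scaling, so suppose for a moment that $\alpha_{11}=1$. The series $\sum_{m\in\Z^2\setminus\{0\}}|m|^{-2-\epsilon}$ converges. By the Borel--Cantelli lemma, for almost every $(\alpha_{12},\alpha_{22})$, the distance from $m_1\alpha_{12}+m_2\alpha_{22}$ to $\Z$ is therefore $\gtrsim_\epsilon|m|^{-2-\epsilon}$ for all $m\neq0$. Hence almost every $\alpha$ is Diophantine, with or without the normalization $\alpha_{11}=1$.

An explicit example is $Q(k)=k_1^2+2^{1/3}k_1k_2+2^{2/3}k_2^2$. Here $\alpha\cdot M$ is a nonzero integer of a cubic field, and its two other conjugates are $O(|M|)$.

For Theorem~\ref{thmweyl} we also need the following case of Khintchine's transference principle.

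\begin{lem}\label{transfer}
If $\alpha$ is Diophantine, $s\in\R$ and $P\in\cM\setminus\{0\}$, then $|s\alpha-P|\gtrsim_\epsilon\langle s\rangle^{-1/2-\epsilon}$.
\end{lem}

\begin{proof}
We may assume $|s\alpha-P|\leq\frac12$, so that $|s|\sim|P|\geq1$. On the $R^3$ matrices $M\in\cM$ with entries in $\{1,\dots,R\}$, the integer $P\cdot M$ takes $O(R|P|)$ values. By the pigeonhole principle, $P\cdot M=0$ for some $M\in\cM$ with $0<|M|\lesssim|s|^{1/2}$. The claim follows from
\[
|s||M|^{-2-\epsilon}\lesssim_\epsilon|s\alpha\cdot M|\leq|s\alpha-P||M|.\qedhere
\]
\end{proof}

\section{Weyl sum estimates}\label{sec:weyl}

We work with the Gaussian kernel
$$
K_N(t,x)=\sum_{k\in\Z^2}e^{-\pi|k|^2/N^2}e\big(k\cdot x-tQ(k)\big).
$$

\begin{prop}\label{kernel}
If $\alpha$ is Diophantine, then for all $x$ and all $t\neq0$,
$$
|K_N(t,x)|\lesssim_\epsilon|t|^{-1}+N^{\frac43+\epsilon}\langle t\rangle^{\frac16}.
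$$
\end{prop}

\begin{proof}
Since $|K_N|\lesssim N^2$, we may assume $|t|\leq N^4$. Put $X=2t\alpha$.

\medskip\noindent\underline{Step 1: successive minima.}
Write $|K_N|^2$ as a sum over pairs $(k+n,k)$ and apply Poisson summation in $k$. This gives
$$
|K_N(t,x)|^2\leq\frac{N^2}2\sum_{v\in\Lambda}e^{-\pi|v|^2/2},\qquad
\Lambda=\Big\{\Big(\frac nN,\,N(Xn-m)\Big):n,m\in\Z^2\Big\}.
$$
The lattice $\Lambda$ has covolume $1$. Let $v_1,\dots,v_4$ be independent vectors realizing its successive minima $\mu_1\leq\dots\leq\mu_4$. We use two standard facts: $\mu_1\mu_2\mu_3\mu_4\sim1$ (Minkowski's second theorem), and $B(0,R)$ contains $\lesssim\prod_j(1+R/\mu_j)$ points of $\Lambda$ (see~\cite{BHW}).

As $X$ is symmetric, the standard symplectic form of $\R^4$ is integer valued on $\Lambda$. It pairs $v_1$ nontrivially with some $v_j$, and it does not vanish identically on the span of $v_1,v_2,v_3$. Thus $\mu_1\mu_4\geq1$ and $\mu_2\mu_3\geq1$. It follows that $\mu_2\lesssim1\leq\mu_3$, and
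\begin{equation}\label{davenport}
|K_N(t,x)|\lesssim N\gamma^{-1/2},\qquad\gamma=\mu_1\mu_2 .
\end{equation}
We may therefore assume $\gamma<\frac12$.

\medskip\noindent\underline{Step 2: minors.}
The $4\times2$ matrix with columns $v_1,v_2$ has upper block $U/N$ and lower block $NW$, where $W=XU-V$ and $U,V$ are integer matrices. Its $2\times2$ minors are at most $\gamma$ in absolute value. Up to sign, they are $N^{-2}\det U$, $N^2\det W$ and the entries of $W\adj U$. Setting $q=\det U$ and $P=V\adj U$, we obtain
$$
|q|\leq\gamma N^2,\qquad\max_{i,j}|(qX-P)_{ij}|\leq\gamma,\qquad|\det W|\leq\gamma N^{-2}.
$$
Since $\gamma<\frac12$, the integer matrix $P$ is symmetric. There are three cases.
\begin{itemize}
\item If $P\neq0$, then $q\neq0$, and Lemma~\ref{transfer} with $s=2qt$ gives $\gamma\succeq(\gamma N^2\langle t\rangle)^{-1/2}$. By \eqref{davenport}, $|K_N|\preceq N^{4/3}\langle t\rangle^{1/6}$.
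\item If $P=0$ and $q\neq0$, then $V=0$ and $|\det W|=|q\det X|\gtrsim t^2$. By \eqref{davenport}, $|K_N|\lesssim|t|^{-1}$.
\item If $P=0$ and $q=0$, then $\det V\neq0$, because all the other minors of the rank two matrix $\binom UV$ vanish. But $\det W=q\det X-\operatorname{tr}(P\adj X)+\det V$ is then a nonzero integer, contradicting $\gamma<\frac12$.\qedhere
\end{itemize}
\end{proof}

\section{From the kernel bound to Strichartz estimates}\label{sec:TT}

We now prove Theorem~\ref{thmweyl}. Let $u=e^{it\widetilde\Delta}f$ with $\|f\|_{L^2}=1$, so that $|u|\lesssim N$.

\medskip\noindent\underline{Step 1: level sets.}
Let $I$ be an interval of length $T_0\geq1$. Set $E=\{(t,x)\in I\times\T^2:|u|>\lambda\}$ and $h=\mathbf 1_Eu/|u|$. By the Cauchy--Schwarz inequality in $k$,
$$
\lambda^2|E|^2\leq\Big|\int u\overline h\Big|^2\lesssim\iint K_N(t-s,x-y)\,h(s,y)\,\overline{h(t,x)}\,dy\,ds\,dx\,dt .
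$$
Convolution with $K_N(t,\cdot)$ is a contraction of $L^2(\T^2)$, so the region $|t-s|\leq\delta$ contributes at most $2\delta|E|$. Using Proposition~\ref{kernel} elsewhere, we find a constant $C_\epsilon$ such that
$$
\lambda^2|E|^2\leq C_\epsilon\delta|E|+C_\epsilon\big(\delta^{-1}+N^{\frac43+\epsilon}T_0^{\frac16}\big)|E|^2 .
$$
Let $\lambda_0^2=4C_\epsilon N^{4/3+\epsilon}$. For $\lambda\geq\lambda_0$, the choices $\delta=4C_\epsilon\lambda^{-2}$ and $T_0=(\lambda/\lambda_0)^{12}$ give $|E|\lesssim_\epsilon\lambda^{-4}$. Covering $[0,T]$ by such intervals,
$$
\big|\{(t,x)\in[0,T]\times\T^2:|u|>\lambda\}\big|\lesssim_\epsilon\lambda^{-4}+T\lambda_0^{12}\lambda^{-16}.
$$

\medskip\noindent\underline{Step 2: summation.}
By \eqref{L4}, $\|u\|_4^4\preceq T$. Summing over $\lambda=2^j\lambda_0\lesssim N$ with $j\geq0$, we get for $4<p\leq16$
$$
\|u\|_p^p\lesssim_\epsilon\lambda_0^{p-4}\|u\|_4^4+\sum_\lambda\big(\lambda^{p-4}+T\lambda_0^{12}\lambda^{p-16}\big)\preceq N^{p-4}+T\lambda_0^{p-4}.
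$$
As $\epsilon$ is arbitrary, this proves Theorem~\ref{thmweyl}.

\begin{rem}\label{rem16}
Take $\widehat f=\mathbf 1_{B(0,N)}$ and a small $c>0$. By the Kronecker--Weyl theorem, the times at which every $t\alpha_{ij}$ is within $cN^{-2}$ of an integer have density $\sim N^{-6}$. At these times $|u|\gtrsim N\|f\|_{L^2}$ for $|x|\leq c/N$. Hence $C(p,T,N)^p\gtrsim TN^{p-8}$ for large $T$, which is incompatible with the bound of Theorem~\ref{thmweyl} when $p>16$.
\end{rem}

\section{The counting argument through the divisor bound: $p\geq8$}\label{sec:count}

In this section $S$ is a subset of $\Z^2\cap B(0,N)$, and
$$
u(t,x)=\sum_{k\in S}c_k\,e\big(k\cdot x-tQ(k)\big),\qquad|c_k|\leq1 .
$$
Theorem~\ref{thmmain} will follow from the next statement, which is uniform in $S$ and $(c_k)$.

\begin{thm}\label{thmS}
If $\alpha$ is Diophantine, $8\leq p\leq10$ and $1\leq T\leq N^4$, then
$$
\|u\|_p^p\preceq\big(N^{p-4}+TN^{\frac p2-3}\big)|S|^{\frac p2}.
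$$
\end{thm}

\subsection{Preliminaries}

We recall three classical facts.
\begin{itemize}
\item[(a)] In the ring of integers of any imaginary quadratic field, at most $\tau(n)^2$ ideals contain a given integer $n\geq1$. Indeed, a rational prime is a product of at most two prime ideals.
\item[(b)] An ellipse whose equation has integer coefficients of size $N^{O(1)}$ carries $\preceq1$ integer points. Indeed, completing squares leads to an equation $x^2+dy^2=n$ with $d\geq1$ and $n\leq N^{O(1)}$. If $n\geq1$, then $x+y\sqrt{-d}$ generates an ideal containing $n$, and an ideal has at most six generators.
\item[(c)] There are $\preceq1$ triples of integers of size $O(N)$ with a given sum and a given sum of squares. This is (b), after eliminating one variable.
\end{itemize}

To a quadruple $(k_1,\dots,k_4)\in S^4$ we attach
$$
a=\sum_ik_i,\qquad M=3\sum_{i<j}(k_i-k_j)^{\otimes2}=12\sum_ik_i^{\otimes2}-3a^{\otimes2}.
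$$
The matrix $M\in\cM$ has size $O(N^2)$ and does not depend on the order of the points. It is positive definite unless they are collinear. The time frequency of the quadruple is
\begin{equation}\label{freq}
\sum_iQ(k_i)=\tfrac14Q(a)+\tfrac1{12}\,\alpha\cdot M .
\end{equation}
Separating the last point from the first three, one checks by expanding that
\begin{equation}\label{split}
M=M_0+w^{\otimes2},\qquad M_0=4\sum_{i<j\leq3}(k_i-k_j)^{\otimes2},\qquad\det M_0=48\sigma^2,
\end{equation}
where
$$
w=3k_4-k_1-k_2-k_3=4k_4-a,\qquad\sigma=\det(k_2-k_1,k_3-k_1).
$$

Expanding $u^4$ as a sum over quadruples, we write
\begin{equation}\label{decomp}
u^4=F_0+\sum_GF_G .
\end{equation}
Here $F_0$ collects the collinear quadruples, $G$ runs over the powers of two with $1\leq G\lesssim N^2$, and $F_G$ collects the non-collinear quadruples with $G\leq g(M)<2G$.

\subsection{The collinear case}

Let $\ell$ run over the lines containing at least two points of $S$, and let $u_\ell$ be the part of $u$ with frequencies in $S_\ell=S\cap\ell$. Two distinct points lie on exactly one line, and so does a collinear quadruple whose points are not all equal. Therefore
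\begin{equation}\label{lines}
\sum_\ell|S_\ell|^2\leq2|S|^2,\qquad F_0=\sum_\ell u_\ell^4+O(|S|^2).
\end{equation}
Write $S_\ell=\{k_0+jv:j\in J\}$, with $k_0\in S_\ell$ and $v\in\Z^2$ primitive. A translation in $x$ removes the part of $Q(k_0+jv)$ which is linear in $j$, so that
$$
\int_{\T^2}|u_\ell(t,x)|^6\,dx=H\big(tQ(v)\big),\qquad H(s)=\int_0^1\Big|\sum_{j\in J}c_{k_0+jv}\,e(jy-j^2s)\Big|^6dy .
$$
The function $H$ has period $1$, and $\int_0^1H\preceq|S_\ell|^3$ by (c); this is the argument of Bourgain~\cite{B}. Using $|u_\ell|\leq|S_\ell|\lesssim N$ and $Q(v)\gtrsim1$, we get
\begin{equation}\label{oneline}
\|u_\ell\|_p^p\preceq\big(T+|Q(v)|^{-1}\big)|S_\ell|^{p-3}\lesssim TN^{\frac p2-3}|S_\ell|^{\frac p2}.
\end{equation}
By \eqref{lines} and the triangle inequality,
\begin{equation}\label{F0}
\|F_0\|_{p/4}\lesssim\sum_\ell\|u_\ell\|_p^4+T^{\frac4p}|S|^2\preceq\big(TN^{\frac p2-3}\big)^{\frac4p}|S|^2 .
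\end{equation}

\subsection{The non-collinear case, main argument}

Let $r(a,M)$ be the number of quadruples in $S^4$ with given $a$ and $M$, and set
$$
L=(N^4/T)^{1/3}\geq1 .
$$
We need three lemmas, which are proved in the next subsection. Only the last one involves $\alpha$.

\begin{lem}\label{mult}
If $M$ is positive definite, then $r(a,M)\preceq\min\big(|S|,\,g(M)^{1/2}\big)$.
\end{lem}

\begin{lem}\label{rare}
The number of non-collinear quadruples in $S^4$ with $g(M)\geq G$ is $\preceq|S|^3N^2/G$.
\end{lem}

\begin{lem}\label{slab}
Let $I$ be an interval of length $O(1/T)$. The number of positive definite $M\in\cM$ with $|M|\lesssim N^2$, $g(M)\geq G$ and $\alpha\cdot M\in I$ is $\preceq L+L^3/G^2$, uniformly in $I$.
\end{lem}

Since $|S|\lesssim N^2$, Lemma~\ref{rare} gives
\begin{equation}\label{Linf}
\|F_G\|_\infty\preceq|S|^2N^4/G .
\end{equation}
Next we bound $\sum r(a,M)^2$, the sum being over the pairs $(a,M)$ which occur in $F_G$. We may combine $r\preceq G^{1/2}$ with $\sum r\leq|S|^4$, or else $r\preceq|S|$ with Lemma~\ref{rare}. Thus
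$$
\sum r(a,M)^2\preceq m_G|S|^4,\qquad m_G=\min\big(G^{1/2},N^2/G\big).
$$

If every interval of length $1/T$ contains $\omega_j$ for at most $\nu$ indices $j$, then
$$
\int_0^T\Big|\sum_jb_j\,e(t\omega_j)\Big|^2dt\lesssim T\nu\sum_j|b_j|^2 .
$$
(Majorize $\mathbf 1_{[0,T]}$ by $\phi(t/T)$, with $\widehat\phi$ supported in $[-\frac12,\frac12]$, and expand the square.) We apply Plancherel's theorem in $x$, and then this inequality for each $a$. By \eqref{freq} and Lemma~\ref{slab}, and since $TL^3=N^4$,
\begin{equation}\label{L2}
\|F_G\|_2^2\preceq T\big(L+L^3/G^2\big)m_G|S|^4\leq\big(N^4+N^{\frac43}T^{\frac23}m_G\big)|S|^4 .
\end{equation}

For $8\leq p\leq10$, the quantity $G^{2-p/4}m_G$ is largest at $G=N^{4/3}$, where it equals $N^{(10-p)/3}$. Hence \eqref{Linf} and \eqref{L2} give
\begin{equation}\label{FG}
\begin{split}
\|F_G\|_{p/4}^{p/4}\leq\|F_G\|_\infty^{\frac p4-2}\|F_G\|_2^2
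&\preceq N^{p-8}\Big(N^4+N^{\frac43}T^{\frac23}N^{\frac{10-p}3}\Big)|S|^{\frac p2}\\
&=\Big(N^{p-4}+\big(N^{p-4}\big)^{\frac13}\big(TN^{\frac p2-3}\big)^{\frac23}\Big)|S|^{\frac p2}\\
&\lesssim\big(N^{p-4}+TN^{\frac p2-3}\big)|S|^{\frac p2}.
\end{split}
\end{equation}
There are $O(\log N)$ terms in \eqref{decomp}, so \eqref{F0} and \eqref{FG} prove Theorem~\ref{thmS}.

\subsection{The non-collinear case, auxiliary lemmas}

\begin{proof}[Proof of Lemma~\ref{mult}]
Once $a$, $M$ and $k_4$ are given, we know $\sum_{i\leq3}k_i$ and $\sum_{i\leq3}k_i^{\otimes2}$. By (c), applied to each coordinate, there are $\preceq1$ choices for $k_1,k_2,k_3$. This proves $r(a,M)\preceq|S|$. It remains to show that $w=4k_4-a$ takes $\preceq g^{1/2}$ values, where $g=g(M)$.

Let $D=\det M$, and let $R(w)$ and $R(v,w)$ be the quadratic and bilinear forms of $\adj M$. Since $\det(M-w^{\otimes2})=D-R(w)$, identity \eqref{split} shows that $(w,\sigma)\in\Z^3$ is a solution, of size $O(N^2)$, of
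$$
\Phi(w,\sigma):=R(w)+48\sigma^2=D .
$$

\medskip\noindent\underline{The solutions lie in few lattices.}
For $v\in\{(1,0),(0,1),(1,1)\}$, define
$$
\xi_v(w,\sigma)=R(v,w)+\sigma\sqrt{-48R(v)} .
$$
This is a linear map from $\Z^3$ to the integers of an imaginary quadratic field. From $R(v)R(w)=R(v,w)^2+D\det(v,w)^2$ we get
\begin{equation}\label{norm}
|\xi_v|^2\equiv R(v)\Phi\pmod D\qquad\mbox{on }\Z^3 .
\end{equation}
To a solution we attach the three ideals $\mathfrak a_v=(\xi_v(w,\sigma),D)$ and the lattice
$$
\Gamma=\{z\in\Z^3:\xi_v(z)\in\mathfrak a_v\mbox{ for each }v\},
$$
which contains both this solution and $D\Z^3$. By (a), at most $\tau(D)^6\preceq1$ lattices arise.

By \eqref{norm}, the norm of $\xi_v(w,\sigma)$ is divisible by $D$. The same is then true of every element of $\mathfrak a_v$, since such an element is congruent modulo $D$ to a multiple of $\xi_v(w,\sigma)$. Using \eqref{norm} again, $D$ divides $R(v)\Phi(z)$ for all $z\in\Gamma$. The greatest common divisor of the three numbers $R(v)$ divides $2g$. Hence $2g\Phi/D$ is integer valued on $\Gamma$.

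\medskip\noindent\underline{Each lattice contains few solutions.}
Give $\R^3$ the Euclidean norm $(2g\Phi/D)^{1/2}$. The solutions lie on the sphere of radius $\sqrt{2g}$. Nonzero vectors of $\Gamma$ have length at least $1$, so $\Gamma$ has covolume $\gtrsim1$. By Minkowski's first theorem, the dual lattice has a nonzero vector of length $O(1)$. The solutions in $\Gamma$ therefore lie on $O(g^{1/2})$ parallel planes.

Suppose one of these planes contains three solutions. They are not collinear, so the plane has an equation with integer coefficients of size $N^{O(1)}$. Eliminating one variable from $\Phi=D$ and using (b), we see that it contains $\preceq1$ solutions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rare}]
By symmetry we may assume that $k_1,k_2,k_3$ are not collinear. Fix them, in at most $|S|^3$ ways. By \eqref{split}, $g=g(M)$ satisfies
$$
w^{\otimes2}\equiv-M_0\pmod g .
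$$
Taking determinants shows that $g$ divides $48\sigma^2\neq0$, which leaves $\preceq1$ values of $g$.

For each of them, the square of each coordinate of $w$ is prescribed modulo $g$. Now if $g$ divides $x^2-x_0^2$, then $g\leq\gcd(g,x-x_0)\gcd(g,x+x_0)$, so $x\equiv\pm x_0$ modulo some divisor of $g$ which is at least $g^{1/2}$. As $|w|\lesssim N$ and $g\lesssim N^2$, each coordinate of $w$ takes $\preceq N/g^{1/2}$ values. So there are $\preceq N^2/G$ choices for $w$, and $w$ determines $k_4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{slab}]
We may assume that $N$ is large in terms of $\alpha$. Apply Dirichlet's theorem to the pair $(\alpha_{12}/\alpha_{11},\alpha_{22}/\alpha_{11})$, with denominator $q\leq TL$, and set $s=q/\alpha_{11}$. This gives $P\in\cM$ with
$$
1\lesssim s\lesssim TL,\qquad|s\alpha-P|\lesssim(TL)^{-1/2}=L/N^2\leq N^{-2/3}.
$$
In particular $P$ is positive definite. For the matrices $M$ being counted,
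$$
P\cdot M=s\,\alpha\cdot M+O(L)
$$
is thus a positive integer of size $N^{O(1)}$, and it lies in a fixed interval of length $O(L)$. Since $g(M)$ divides $P\cdot M$, only $\preceq L$ contents occur.

If $M\neq M'$ have the same content $g$, then \eqref{D} applied to $(M-M')/g$ gives $|\alpha\cdot M-\alpha\cdot M'|\succeq g^3N^{-4}$. So each content $g$ accounts for $\preceq1+L^3/g^3$ matrices. Summing over the contents $g\geq G$ which occur proves the lemma.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thmmain}}

Normalize $\|f\|_{L^2}=1$, and first let $8\leq p\leq10$ and $T\leq N^4$. Choose an integer $j_0\geq1$ with $2^{j_0}\sim N$. Partition $\Z^2\cap B(0,N)$ into the sets
$$
S_j=\{2^{-j-1}<|\widehat f_k|\leq2^{-j}\}\quad(0\leq j<j_0),\qquad S_{j_0}=\{|\widehat f_k|\leq2^{-j_0}\}.
$$
Each has $|S_j|\lesssim4^j$. Applying Theorem~\ref{thmS} to $S_j$ with $c_k=2^j\widehat f_k$, and summing over $j$, we find
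$$
\|e^{it\widetilde\Delta}f\|_p^p\preceq N^{p-4}+TN^{\frac p2-3}.
$$
At $T=N^4$ the second term dominates, because $p\leq10$. The bound therefore extends to $T>N^4$ on covering $[0,T]$ by intervals of length $N^4$. Finally, for $p>10$ we use $|e^{it\widetilde\Delta}f|\lesssim N$ to get
$$
\|e^{it\widetilde\Delta}f\|_p^p\lesssim N^{p-10}\|e^{it\widetilde\Delta}f\|_{10}^{10}\preceq N^{p-4}+TN^{p-8}.
$$
Theorem~\ref{thmmain} is proved.

\begin{rem}
Theorem~\ref{thmmain} holds for every real symmetric $\alpha$ satisfying \eqref{D}, even if it is indefinite or singular. Positivity was used in only two places.

In \eqref{oneline}, condition \eqref{D} still gives $|Q(v)|^{-1}\preceq|v|^4$. Since $|v||S_\ell|\lesssim N$, this adds at most $N^4\leq N^{p-4}$ to the factor $TN^{p/2-3}$.

In Lemma~\ref{slab}, $P\cdot M$ may now vanish. But Lemma~\ref{transfer} gives $|s|\succeq TL$, so in that case $g(M)^3N^{-4}\preceq|\alpha\cdot M|\lesssim L/|s|\preceq1/T$. Thus $g(M)\preceq L$, and again only $\preceq L$ contents occur.
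\end{rem}

\end{document}
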